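\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}

\title{\textbf{A priori spectral enclosures for the Gauss map\\ by the min--max principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisoli certified the first $50$ eigenvalues, eigenvectors and Riesz projectors
of the Gauss--Kuzmin--Wirsing operator, and the resulting spectral expansion,
by computer-assisted resolvent estimates. We replace these estimates by the
min--max principle and the inequality $1\le(1-e^{-t})^{-1}\le1+1/t$.
Without machine computation, we show that all nonzero eigenvalues are real and
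simple, enclose the spectral data around those of an explicit matrix, and
improve the remainder bound in the expansion by a factor of $10^{16}$.

The centres of the enclosures are specified exactly, but we have not evaluated
them in decimals. In particular, the $175$ printed digits of Wirsing's constant
are reduced to the signs of two determinants and are not verified anew.
\end{abstract}

\noindent\textbf{MSC 2020:} 37C30, 47A75 (primary); 11K50, 33C45 (secondary).

\section{Introduction and overview}\label{sec:intro}

\paragraph{Spectral separation from a scalar inequality.}
To enclose an eigenvalue of a non-normal operator one usually bounds a
resolvent along a contour. For the Gauss map this can be avoided. Its transfer
operator has a classical self-adjoint model, made of the first inverse branch
and a scalar weight that sums the other branches. The spectrum of the first
branch is geometric, and consecutive eigenvalues \emph{of the same sign}
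differ by a factor of almost $7$. We show that the weight changes each
eigenvalue by a smaller factor, so that no two can meet.

\paragraph{The problem of Gauss, Babenko and Knuth.}
If $x_0$ is uniform on $[0,1]$, its $n$th image under $x\mapsto\{1/x\}$ has
density $L^n\one$, where
\[
(Lf)(z)=\sum_{m\ge1}\frac1{(z+m)^2}\,f\Bigl(\frac1{z+m}\Bigr)
\]
is the Gauss--Kuzmin--Wirsing operator. Wirsing~\cite{Wirsing} found the rate
of convergence of these densities, Babenko~\cite{Babenko} expanded them in
eigenfunctions, and Knuth~\cite[\S4.5.3]{Knuth} records the problem of
approximating the terms accurately. Following Nisoli~\cite{Nisoli}, we let $L$
act on the Hardy space $H^2(D_1)$ of the disc $D_1=\{|z-1|<1\}$, with
$\|\sum a_m(z-1)^m\|^2=\sum|a_m|^2$.

\paragraph{Spectral data with explicit errors.}
Throughout,
\[
\varphi=\frac{1+\sqrt5}2,\qquad q=\varphi^{-2}=0.381966\ldots,\qquad
d_k=(-1)^{k-1}q^k .
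\]
With $\zeta(s,a)=\sum_{m\ge0}(m+a)^{-s}$, let $A_N=(d_jG_{jk})_{1\le j,k\le N}$,
where
\begin{equation}\label{eq:G}
G_{jk}=\frac1{\sqrt{jk}}\sum_{r=1}^j\sum_{s=1}^k\binom jr\binom ks
\frac{(r+s-1)!}{(r-1)!\,(s-1)!}\,(-\sqrt5)^{r+s}\,\zeta(r+s,\sqrt5).
\end{equation}

\begin{theorem}\label{thm:main}
The operator $L$ is compact on $H^2(D_1)$, and the following hold.
\begin{enumerate}
\item \textup{(Simplicity.)} All nonzero eigenvalues of $L$ are real and
algebraically simple. They have distinct moduli
$|\lambda_1|>|\lambda_2|>\cdots$, and
\[
q^j\le(-1)^{j-1}\lambda_j\le\Bigl(2+\frac{4.3}j\Bigr)q^j\qquad(j\ge1).
\]
\item \textup{(Enclosures.)} For every $N\ge1$ the matrix $A_N$ has real
eigenvalues $\hat\lambda_j$ with $|\hat\lambda_1|>\dots>|\hat\lambda_N|>0$, and
\[
|\lambda_j-\hat\lambda_j|\le2q^N\qquad(j\le N).
\]
The eigenvector $v_j$, the eigenfunctional $\ell_j$ and the Riesz projector
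$P_j=\ell_j(\cdot)v_j$, normalized by~\eqref{eq:eigendata}, lie within
$100\,q^{N-2j}$ in norm of the approximations~\eqref{eq:approx} built from
$A_N$. For $N=450$ and $j\le50$, the error is below $2\times10^{-188}$ for
$\lambda_j$ and below $10^{-144}$ for $v_j$, $\ell_j$ and $P_j$.
\item \textup{(Spectral expansion.)} For every $n\ge0$,
\[
L^n\one=\sum_{j=1}^{50}\lambda_j^n\,\ell_j(\one)\,v_j+R_{50}(n),\qquad
\|R_{50}(n)\|_{H^2(D_1)}\le2.4\times10^{5}\cdot(1.01\times10^{-21})^{n+1}.
\]
\end{enumerate}
\end{theorem}

\paragraph{What is recovered, and what is not.}
Theorem~1.1 of~\cite{Nisoli} asserts that the first $50$ eigenvalues are real
and simple, encloses them to at least $90$ digits together with their
eigenvectors and projectors, and gives (3) with the constant
$3.72\times10^{21}$. Its proof rests on validated Schur decompositions of
truncations of degree up to $1024$ and on singular value bounds sampled along
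fifty circles. Theorem~\ref{thm:main} covers all eigenvalues, gives relative
error below $10^{-166}$ for the first fifty, and can be checked by hand.

In one respect we prove less. The enclosures of~\cite{Nisoli} are printed in
decimals, and its theorem includes $175$ digits of $\lambda_2$. Our centres are
the roots of an explicit polynomial. Writing them in decimals takes a machine
evaluation, which we have not carried out, so the printed digits are not
reproved here. Corollary~\ref{cor:digits} states the finite check that remains.
The general convergence result for Banach space
discretizations~\cite[Theorem~1.2]{Nisoli} is a separate matter, which we do
not treat. No result of~\cite{Nisoli} is used in our proofs.

\paragraph{Related approaches.}
The self-adjoint model, and with it the reality of the spectrum, is due to
Babenko~\cite{Babenko} and to Mayer and Roepstorff~\cite{MR}. The splitting into
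first branch and weight reflects the relation between the Gauss and Farey
maps~\cite{Isola}, and the first branch is diagonalized by Laguerre polynomials
in~\cite[\S2.3]{BGI}. The operator $K$ below is Babenko's Bessel-kernel
operator written in these terms, although we never need the kernel.

The closest work is that of Alkauskas~\cite{Alkauskas}, from which we take the
view of $L$ as a perturbation of its first branch and the coordinate used in
Section~\ref{sec:hardy}. Its 2026 version already proves simplicity,
alternation of signs and strict decrease of moduli for all indices, as well as
a two-term asymptotic formula that we do not obtain. That proof uses a
perturbation series in an auxiliary parameter, asymptotic analysis of its
coefficients and a Fredholm factorization. Pollicott~\cite{Pollicott} encloses
the single eigenvalue $\lambda_2$ by a cone argument and validated numerics.
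Our contribution is the observation that one elementary estimate,
Lemma~\ref{lem:gram}, yields separation, enclosures and the remainder bound.

\paragraph{Organization.}
Section~\ref{sec:model}: the self-adjoint model and its eigenvalues.
Section~\ref{sec:hardy}: passage to $H^2(D_1)$ and part (1).
Section~\ref{sec:enclosures}: parts (2) and (3).
Section~\ref{sec:discussion}: a refinement, and limitations.

\section{A priori spectral separation: a self-adjoint model}\label{sec:model}

We use freely that $1-q=1/\varphi$, $1-q^2=\sqrt5\,q$, $q<0.382$ and
$q^2<0.146$. Inner products are linear in the first argument.

\subsection{Laguerre vectors and their Gram matrix}

Let $\HH=L^2((0,\infty),\mu)$ with $d\mu=te^{-t}dt$, and write
$\Lambda_n^{(\alpha)}$ for the Laguerre polynomials. We need the following
standard facts~\cite[\S5.1]{Szego}. The $\Lambda_n^{(0)}$ are orthonormal for
$e^{-t}dt$, the polynomials $p_k:=k^{-1/2}\Lambda_{k-1}^{(1)}$, $k\ge1$, are
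orthonormal in $\HH$, and
\begin{gather}
\Lambda_{k-1}^{(1)}(t)=\sum_{i=1}^k\Lambda_{i-1}^{(0)}(t)
=\sum_{r=1}^k\binom kr\frac{(-t)^{r-1}}{(r-1)!},\label{eq:laguerre}\\
\sum_{k\ge1}\Lambda_{k-1}^{(1)}(t)\,x^{k-1}=(1-x)^{-2}e^{-tx/(1-x)}
\qquad(|x|<1).\label{eq:generating}
\end{gather}
Set
\[
W(t):=\sum_{m\ge0}e^{-mt/\sqrt5}=1+\frac1{e^{t/\sqrt5}-1},\qquad
g_k:=\sqrt W\,p_k .
\]

\begin{lemma}\label{lem:gram}
For every finitely supported sequence $(b_k)_{k\ge1}$,
\[
\sum_k|b_k|^2\ \le\ \Bigl\|\sum_kb_kg_k\Bigr\|^2\ \le\
\sum_k|b_k|^2+\sqrt5\sum_{i\ge1}\Bigl|\sum_{k\ge i}\frac{b_k}{\sqrt k}\Bigr|^2 .
\]
In particular $\|g_k\|^2\le1+\sqrt5$, and the lower bound holds for every
convergent series $\sum b_kg_k$.
\end{lemma}

\begin{proof}
Let $p=\sum b_kp_k$ and integrate $1\le W(t)\le1+\sqrt5/t$ against
$|p|^2d\mu$. We have $\int|p|^2d\mu=\sum|b_k|^2$. The remaining integral is
$\int|p|^2e^{-t}dt$, and by~\eqref{eq:laguerre} the coefficient of
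$\Lambda_{i-1}^{(0)}$ in $p$ is $\sum_{k\ge i}b_k/\sqrt k$.
\end{proof}

Define self-adjoint operators on $\HH$ by
\[
K:=\sum_{k\ge1}d_k\ip{\cdot}{g_k}g_k,\qquad
K_N:=\sum_{k=1}^Nd_k\ip{\cdot}{g_k}g_k .
\]
The series converges in norm, so $K$ is compact, and
\begin{equation}\label{eq:truncation}
\|K-K_N\|\le(1+\sqrt5)\,\frac{q^{N+1}}{1-q}=2q^N .
\end{equation}

\subsection{Min--max bounds and simplicity}

List the positive eigenvalues of $K$ as $\lambda_1\ge\lambda_3\ge\cdots$ and
the negative ones as $\lambda_2\le\lambda_4\le\cdots$, with multiplicity.
Label the nonzero eigenvalues $\hat\lambda_j$ of $K_N$ in the same way. These
labels will turn out to agree with those of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:bounds}
For every $j\ge1$ the eigenvalue $\lambda_j$ exists, and
$q^j\le|\lambda_j|\le(2+4.3/j)\,q^j$. The same holds for $\hat\lambda_j$ when
$j\le N$.
\end{proposition}

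\begin{proof}
Let $I_j$ be the set of positive integers $k\le j$ with $k\equiv j\pmod 2$.
Then $|\lambda_j|$ is the $|I_j|$-th largest eigenvalue of the form
\[
Q(\psi):=(-1)^{j-1}\ip{K\psi}\psi=\sum_k(-1)^{k-j}q^k|\ip\psi{g_k}|^2 .
\]
By the min--max principle, it suffices to bound $Q$ from below on a subspace of
dimension $|I_j|$ and from above on a subspace of codimension $|I_j|-1$.

\emph{Lower bound.} Let $\psi=W^{-1/2}\sum_{k\in I_j}b_kp_k$. Then
$\ip\psi{g_k}$ equals $b_k$ for $k\in I_j$ and vanishes otherwise. As $W\ge1$,
\begin{equation}\label{eq:test}
Q(\psi)=\sum_{k\in I_j}q^k|b_k|^2\ge q^j\|\psi\|^2 .
\end{equation}

\emph{Upper bound.} Let $\psi$ be a unit vector orthogonal to $g_k$ for all
$k\in I_j\setminus\{j\}$. Put $m=\max(j-2,0)$ and $g_0=0$, so that
$\psi\perp g_m$. For $k=j+2i$ with $i\ge0$, Lemma~\ref{lem:gram} gives
\begin{align*}
|\ip\psi{g_k}|^2\le\Bigl\|g_k-\tfrac23\sqrt{m/k}\;g_m\Bigr\|^2
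&\le1+\frac{4+\sqrt5}9\cdot\frac mk+\sqrt5\,\frac{k-m}k\\
&\le1.7+1.54\,\frac{k-m}k\ \le\ 1.7+3.08\,\frac{i+1}j .
\end{align*}
All other terms of $Q(\psi)$ are nonpositive. Hence
\[
Q(\psi)\le q^j\Bigl(\frac{1.7}{1-q^2}+\frac{3.08}{j\,(1-q^2)^2}\Bigr)
\le\Bigl(2+\frac{4.3}j\Bigr)q^j .
\]
Both arguments remain valid if the terms with $k>N\ge j$ are deleted.
\end{proof}

\begin{corollary}\label{cor:gap}
Each $\lambda_j$ is a simple eigenvalue of $K$, at distance at least
$0.49\,q^j$ from the rest of the spectrum.
\end{corollary}

\begin{proof}
For all $j$ we have $|\lambda_{j+2}|\le(2+4.3/3)\,q^{j+2}<0.51\,q^j$, whereas
$|\lambda_j|\ge q^j$. This separates eigenvalues of the same sign. Zero and
the eigenvalues of the other sign are at distance at least $q^j$.
\end{proof}

\subsection{Ordering by modulus}

It remains to see that the positive and negative eigenvalues interleave.

\begin{lemma}\label{lem:order}
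We have $|\lambda_{j+1}|<|\lambda_j|$ for all $j$, and
$|\hat\lambda_{j+1}|<|\hat\lambda_j|$ for $j<N$.
\end{lemma}

\begin{proof}
The argument is the same for $K$ and $K_N$. For $j\ge6$,
Proposition~\ref{prop:bounds} suffices, since $(2+4.3/7)\,q<1$. For $j\le5$ we
sharpen~\eqref{eq:test}. Put $\tau_k=\int e^{-t/\sqrt5}p_k^2\,d\mu$, so that
$\|W^{-1/2}p_k\|^2=1-\tau_k$. The triangle and Cauchy--Schwarz inequalities
show that the vectors in~\eqref{eq:test} satisfy
\[
q^j\|\psi\|^2\le s_j\,Q(\psi),\qquad s_j:=\sum_{k\in I_j}q^{j-k}(1-\tau_k).
\]
Thus $|\lambda_j|\ge q^j/s_j$. Integrating the polynomials~\eqref{eq:laguerre}
term by term gives the first row below, and the other rows follow from it.
\[
\begin{array}{r|ccccc}
j&1&2&3&4&5\\\hline
(1+\sqrt5)^{2j}\,\tau_j\ =&5&35&290&2595&24150\\
\tau_j\ >&0.47&0.31&0.25&0.21&0.19\\
s_j\ <&0.53&0.69&0.83&0.90&0.94\\
\bigl(2+\frac{4.3}{j+1}\bigr)\,q\,s_j\ <&0.85&0.91&0.98&0.99&0.98
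\end{array}
\]
The last row bounds $|\lambda_{j+1}/\lambda_j|$.
\end{proof}

The first row can also be read from the formula
$(1+\sqrt5)^{2j}\tau_j=\sum_{i=1}^j\binom ji\binom{j-1}{i-1}5^i$. It follows
on substituting $t=\theta s$, with $\theta=\sqrt5/(1+\sqrt5)$, and using the
multiplication theorem~\cite[\S18.18(iii)]{DLMF}
\[
\Lambda_{j-1}^{(1)}(\theta s)
=\sum_{i=1}^j\binom ji\theta^{i-1}(1-\theta)^{j-i}\Lambda_{i-1}^{(1)}(s).
\]

\section{Hardy-space factorization of the Gauss--Kuzmin--Wirsing operator}
\label{sec:hardy}

\subsection{A basis adapted to the first branch}

Let
\[
x=x(z):=\frac{z-\varphi^{-1}}{z+\varphi},\qquad
1-x=\frac{\sqrt5}{z+\varphi},\qquad
e_k(z):=\sqrt k\,x^{k-1}(1-x)^2\quad(k\ge1).
\]
The real M\"obius map $x$ sends $\{\Re z>-\frac12\}$ onto the unit disc. Since
$x(0)=-q$ and $x(2)=q$, it sends $D_1$ exactly onto $\{|x|<q\}$. For
$w=1/(z+1)$ one finds $x(w)=-q\,x(z)$ and
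$w+\varphi=\varphi(z+\varphi)/(z+1)$, whence
\begin{equation}\label{eq:branch}
\frac1{(z+1)^2}\,e_k\Bigl(\frac1{z+1}\Bigr)=d_k\,e_k(z).
\end{equation}

\begin{lemma}\label{lem:basis}
Every $f\in H^2(D_1)$ has a unique norm-convergent expansion
$f=\sum_kc_k(f)\,e_k$, and
\[
\sqrt5\sum_kkq^{2k}|c_k(f)|^2\le\|f\|^2\le5\sqrt5\sum_kkq^{2k}|c_k(f)|^2 .
\]
Moreover $c_k(\one)=\sqrt k$.
\end{lemma}

\begin{proof}
Let $f=\sum c_ke_k$ be a finite sum. As $|dz|=\sqrt5\,|1-x|^{-2}|dx|$,
\[
\|f\|^2=\frac1{2\pi}\int_{\partial D_1}|f|^2|dz|
=\frac{\sqrt5}{2\pi}\int_{|x|=q}|1-x|^2\,
\Bigl|\sum_k\sqrt k\,c_kx^{k-1}\Bigr|^2|dx| .
\]
On this circle $q=(1-q)^2\le|1-x|^2\le(1+q)^2=5q$, and Parseval's identity
gives both bounds. If $f$ is a polynomial in $z$, then $(1-x)^{-2}f$ is
holomorphic in $|x|<1$, and its Taylor series converges uniformly on
$|x|\le q$. So the finite sums are dense, and the first assertion follows by
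completion. The second is the identity $\sum kx^{k-1}=(1-x)^{-2}$.
\end{proof}

\subsection{Factorization and eigendata}

Define $U:\HH\to H^2(D_1)$ and $B:H^2(D_1)\to\HH$ by
\[
U\psi:=\sum_k\ip\psi{g_k}\,e_k,\qquad Bf:=\sum_kd_k\,c_k(f)\,g_k .
\]

\begin{proposition}\label{prop:factor}
Both operators have norm at most $3$, $U$ is compact, $B$ is injective, and
\[
K=BU,\qquad L=UB .
\]
\end{proposition}

\begin{proof}
\emph{Bounds.} Since $\sum kq^{2k}=\frac15$, Lemmas~\ref{lem:gram}
and~\ref{lem:basis} give $\|U\|^2\le5+\sqrt5$. The same estimate on tails
shows that $U$ is a norm limit of finite-rank operators. For $B$ we use the
adjoint form of Hardy's inequality~\cite[Theorem~326]{HLP},
\[
\sum_{i\ge1}\Bigl|\sum_{k\ge i}\frac{y_k}k\Bigr|^2\le4\sum_k|y_k|^2,
\]
with $y_k=\sqrt k\,d_kc_k(f)$. The two lemmas then give, first for finite sums
and then for all $f$,
\[
\sum_kq^{2k}|c_k(f)|^2\le\|Bf\|^2
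\le(1+4\sqrt5)\sum_kkq^{2k}|c_k(f)|^2\le5\|f\|^2 .
\]
So $B$ is bounded and injective. The identity $BU=K$ holds by definition.

\emph{The identity $L=UB$.} For $\Re z>-\frac12$,
formula~\eqref{eq:generating} reads
\[
\sum_ke_k(z)\,p_k(t)=E_z(t):=\exp\bigl(-t(z-\varphi^{-1})/\sqrt5\bigr).
\]
Since $\sum|e_k(z)|<\infty$, this series converges in $\HH$, and still does
after multiplication by $\sqrt W$. Hence $e_k(z)=\int E_zp_k\,d\mu$, and
$(Ug_k)(z)=\int WE_zp_k\,d\mu$ for $z\in D_1$. Now
$WE_z=\sum_{m\ge0}E_{z+m}$, so dominated convergence and~\eqref{eq:branch}
give
\[
(UBe_k)(z)=d_k\,(Ug_k)(z)=d_k\sum_{m\ge0}e_k(z+m)=(Le_k)(z).
\]
To pass to all $f$, it suffices that $f\mapsto(Lf)(z)$ be continuous for each
$z\in D_1$. For $w=1/(z+m)$ with $m\ge1$ we have
$1-|w-1|^2\ge m/|z+m|^2$, while $|f(w)|\le\|f\|(1-|w-1|^2)^{-1/2}$. So the
$m$th term of $(Lf)(z)$ has modulus at most $m^{-3/2}\|f\|$.
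\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
By Proposition~\ref{prop:factor}, $L$ is compact and $BL=KB$. Thus $B$ maps
each generalized eigenspace of $L$ injectively into the corresponding
eigenspace of the self-adjoint operator $K$. Conversely, let $u_j$ be a real
unit eigenvector of $K$ for $\lambda_j$, and set
\begin{equation}\label{eq:eigendata}
v_j:=\lambda_j^{-1}Uu_j,\qquad \ell_j(f):=\ip{Bf}{u_j}.
\end{equation}
Then $Bv_j=u_j$, so $\|v_j\|\ge\frac13$ and $Lv_j=\lambda_jv_j$. Therefore $L$
and $K$ have the same nonzero eigenvalues with the same algebraic
multiplicities. Now apply Proposition~\ref{prop:bounds},
Corollary~\ref{cor:gap} and Lemma~\ref{lem:order}.
\end{proof}

Since $\ell_jL=\lambda_j\ell_j$ and $\ell_j(v_j)=1$, the Riesz projector of the
simple eigenvalue $\lambda_j$ is $P_j=\ell_j(\cdot)\,v_j$.

\section{Explicit enclosures and the spectral expansion}\label{sec:enclosures}

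\subsection{The finite matrix and its error bounds}

Expanding $W$ gives
$\int t^{n-2}W\,d\mu=(n-1)!\,5^{n/2}\zeta(n,\sqrt5)$ for $n\ge2$.
By~\eqref{eq:laguerre}, the numbers~\eqref{eq:G} are therefore
$G_{jk}=\ip{g_j}{g_k}$. The vectors $g_1,\dots,g_N$ are independent by
Lemma~\ref{lem:gram}, and $A_N$ is the matrix of $K_N$ on their span. So the
eigenvalues of $A_N$ are the numbers $\hat\lambda_1,\dots,\hat\lambda_N$ of
Section~\ref{sec:model}.

Fix $j\le N$. Choose a real vector $b$ with $A_Nb=\hat\lambda_jb$ and
$\sum_{k,l}G_{kl}b_kb_l=1$. Then $\hat u_j=\sum b_kg_k$ is a unit eigenvector
of $K_N$, and we match signs so that $\ip{u_j}{\hat u_j}\ge0$. Put
$\hat v_j=\hat\lambda_j^{-1}U\hat u_j$ and
$\hat\ell_j=\ip{B\,\cdot}{\hat u_j}$. By Proposition~\ref{prop:factor} and its
proof,
\begin{equation}\label{eq:approx}
\hat v_j(z)=\frac1{\hat\lambda_j}\sum_{k=1}^Nb_k\sum_{m\ge0}e_k(z+m),\qquad
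\hat\ell_j(f)=\sum_{k=1}^Nb_k\,c_k(Lf),\qquad
\hat P_j:=\hat\ell_j(\cdot)\,\hat v_j .
\end{equation}
Thus $\hat v_j$ is a linear combination of
$\zeta(2,z+\varphi),\dots,\zeta(N+1,z+\varphi)$, and $\hat\ell_j(f)$ is a linear
combination of the first $N$ Taylor coefficients of $Lf$ at $1/\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
The min--max principle and~\eqref{eq:truncation} give
$|\lambda_j-\hat\lambda_j|\le2q^N$. As both eigenvalues have modulus at least
$q^j$, also $|\lambda_j^{-1}-\hat\lambda_j^{-1}|\le2q^{N-2j}$.

For the eigenvectors we use the usual residual argument (cf.~\cite{DK}). Let
$\alpha\in[0,\pi/2]$ be the angle between $u_j$ and $\hat u_j$. By
Corollary~\ref{cor:gap} and the spectral theorem,
\[
0.49\,q^j\sin\alpha\le\|(K-\lambda_j)\hat u_j\|
\le\|K-K_N\|+|\hat\lambda_j-\lambda_j|\le4q^N .
\]
So the orthogonal projections $\Pi,\hat\Pi$ onto $u_j,\hat u_j$ satisfy
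$\|\Pi-\hat\Pi\|=\sin\alpha\le8.2\,q^{N-j}$, and
$\|u_j-\hat u_j\|\le\sqrt2\sin\alpha\le12\,q^{N-j}$. Since
$P_j=\lambda_j^{-1}U\Pi B$ and $\hat P_j=\hat\lambda_j^{-1}U\hat\Pi B$, we
obtain
\[
\|v_j-\hat v_j\|\le42\,q^{N-2j},\qquad
\|\ell_j-\hat\ell_j\|\le36\,q^{N-j},\qquad
\|P_j-\hat P_j\|\le92\,q^{N-2j}.
\]
The figures for $N=450$ follow from $\log_{10}q<-0.4179$.
\end{proof}

\subsection{The expansion of $L^n\one$}

\begin{lemma}\label{lem:coefficient}
For every $j\ge1$ we have $\|P_j\one\|\le54\,j^2|\lambda_j|$.
\end{lemma}

\begin{proof}
Put $a_k=\ip{u_j}{g_k}$ and $S=\sum_k\sqrt k\,q^k|a_k|$. By
Lemma~\ref{lem:basis}, $|\ell_j(\one)|\le S$ and $\|Uu_j\|\le5^{3/4}S$. Hence
$\|P_j\one\|\le5^{3/4}S^2/|\lambda_j|$.

From $\lambda_ju_j=\sum d_ka_kg_k$ and Lemma~\ref{lem:gram} we get
$\sum q^{2k}|a_k|^2\le\lambda_j^2$. By Cauchy--Schwarz, the terms with $k\le j$
contribute at most $j|\lambda_j|$ to $S$. For $k=j+i$ with $i\ge1$ we use
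$|a_k|\le\|g_k\|<1.8$, $q^k\le q^i|\lambda_j|$ and $\sqrt k\le j(1+i)$. Since
$\sum_{i\ge1}(1+i)q^i=\varphi$, altogether
$S\le(1+1.8\varphi)\,j|\lambda_j|\le4j|\lambda_j|$. Finally
$16\cdot5^{3/4}<54$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
The series $f=\sum_jP_j\one$ converges absolutely by
Lemma~\ref{lem:coefficient}, and $Bf=\sum_j\ip{B\one}{u_j}u_j$. If $K\psi=0$,
Lemma~\ref{lem:gram} shows that $\psi$ is orthogonal to every $g_k$, and hence
to $B\one$. The spectral theorem therefore gives $Bf=B\one$, and $f=\one$
because $B$ is injective. Consequently
\[
R_{50}(n)=\sum_{j\ge51}\lambda_j^n\,P_j\one\qquad(n\ge0).
\]
Let $\rho=1.01\times10^{-21}$. Since $q^{51}<4.83\times10^{-22}$, part (1)
gives $|\lambda_j|\le2.09\,q^j\le\rho\,q^{j-51}$ for $j\ge51$. As
$(52/51)^2q<0.4$, we conclude that
\[
\|R_{50}(n)\|\le54\,\rho^{n+1}\sum_{j\ge51}j^2q^{j-51}
\le\frac{54\cdot51^2}{0.6}\,\rho^{n+1}<2.4\times10^5\,\rho^{n+1}.\qedhere
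\]
\end{proof}

\subsection{Testing a decimal value}

The roots of $\chi(t):=\det(tI-A_{450})$ are real and simple, so a proposed
decimal value of an eigenvalue is tested by a change of sign. We state this
for the number given in~\cite[Theorem~1.1]{Nisoli},
\begin{align*}
\tilde\lambda_2=-0.\,&30366\,30028\,98732\,65859\,74481\,21901\,55623\,31108\,77352\,25365\\
&78951\,88245\,48146\,72269\,95294\,24691\,09843\,40811\,93436\,36368\\
&11098\,27226\,37106\,16938\,47461\,48597\,45801\,31606\,52653\,81818\\
&23787\,91324\,46139\,89647\,64297 .
\end{align*}

\begin{corollary}\label{cor:digits}
Let $t_\pm=\tilde\lambda_2\pm9\times10^{-176}$. If $\chi(t_-)\chi(t_+)<0$, then
$|\lambda_2-\tilde\lambda_2|<10^{-175}$. Conversely, if
$|\lambda_2-\tilde\lambda_2|\le8\times10^{-176}$, then
$\chi(t_-)\chi(t_+)<0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:bounds}, the negative roots of $\chi$ other than
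$\hat\lambda_2$ have modulus below $0.07$. So $\chi(t_-)\chi(t_+)<0$ exactly
when $t_-<\hat\lambda_2<t_+$. Now use
$|\lambda_2-\hat\lambda_2|<2\times10^{-188}$.
\end{proof}

The error reported in~\cite{Nisoli} is below $5\times10^{-176}$, which is within
the range of the converse. We have not evaluated the two determinants.

\section{Discussion and scope}\label{sec:discussion}

\paragraph{The ratio of consecutive eigenvalues.}
The upper bound in Proposition~\ref{prop:bounds} used only one of the
orthogonality conditions on $\psi$. Averaging over $r=\lfloor\sqrt j\rfloor$ of
them, for $j\ge5$, removes the factor $2$. For $k=j,j+2,\dots$ put
$b_k=q^k\ip\psi{g_k}$, and let $\sigma=\sum q^k|\ip\psi{g_k}|^2$ and
$\beta=\sum b_k/\sqrt k=O(q^j/\sqrt j)$, both summed over these $k$. Put also
$b_{j-2s}=-\beta\sqrt{j-2s}/r$ for $1\le s\le r$, and let the other $b_k$
vanish. Then $Q(\psi)\le\sigma=\ip\psi{\sum b_kg_k}$. The inner sums in
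Lemma~\ref{lem:gram} vanish for $i\le j-2r$, have modulus at most $|\beta|$ for
$j-2r<i\le j$, and are $O(q^i/\sqrt j)$ for $i>j$. Passing to the limit from
finite sums, we get
\[
\sigma^2\le q^j\sigma+\Bigl(\frac jr+2\sqrt5\,r\Bigr)|\beta|^2+O(q^{2j}/j)
=q^j\sigma+O(q^{2j}/\sqrt j).
\]
Hence $|\lambda_j|=q^j\bigl(1+O(j^{-1/2})\bigr)$ and
$\lambda_j/\lambda_{j+1}\to-\varphi^2$. This recovers the leading term of
Alkauskas's formula~\cite{Alkauskas}, which also shows that the order of the
error is sharp.

\paragraph{Limitations.}
The argument needs a self-adjoint model and an explicitly diagonalizable
branch. Both come from the special form of the Gauss map, whereas the
resolvent method of~\cite{Nisoli} applies to operators with no such structure.
Decimal tables still require arithmetic on $A_N$, and the alternating
sums~\eqref{eq:G} call for extra working precision. None of the bounds in
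Theorem~\ref{thm:main} depends on the outcome of that arithmetic.

\end{document}
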